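\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\lst}{\leq_{\mathrm{st}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[Total positivity and cutoff]{Bidiagonal factorizations, total positivity and the cutoff phenomenon for nonreversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

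\begin{abstract}
This paper determines how a finite Markov chain with a positive bidiagonal factorization converges to equilibrium. The main results need only that the $2\times2$ minors of the transition matrix be nonnegative. Neither reversibility nor a bound on the jumps is assumed. For this class we prove Peres' criterion: there is cutoff, in total variation or in separation, if and only if the spectral gap times the corresponding mixing time diverges. This extends the birth and death theorems of Ding--Lubetzky--Peres and Diaconis--Saloff-Coste. The cutoff time is identified, and from every initial state the total variation profile is shown to be Gaussian whenever the window is much larger than the relaxation time.

For totally nonnegative matrices of bounded bandwidth, the criterion depends on the eigenvalues alone. Among the chains of the multiple Askey scheme with two weights, Hahn, Meixner of the second kind and Laguerre of the first kind have cutoff, and Jacobi--Pi\~neiro does not.
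\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a Markov chain on $\{0,\dots,N\}$ whose transition matrix is a product of pure death and pure birth steps:
\begin{equation}\label{eq:PBF}
P=L_1\cdots L_p\,U_q\cdots U_1,\qquad
L_i=\begin{bmatrix}*&&&\\ *&*&&\\ &\ddots&\ddots&\\ &&*&*\end{bmatrix},\quad
U_j=\begin{bmatrix}*&*&&\\ &\ddots&\ddots&\\ &&*&*\\ &&&*\end{bmatrix}.
\end{equation}
When the marked entries are positive, this is a positive bidiagonal factorization (PBF). For $p=q=1$ we get birth and death chains, which are reversible and are described by orthogonal polynomials. For larger bands the chain is in general not reversible, and it is described by multiple orthogonal polynomials.

By the Cauchy--Binet formula, the matrix \eqref{eq:PBF} is totally nonnegative ($\TN$), that is, all its minors are nonnegative. A nonnegative matrix is called $\TN_2$ if
\begin{equation}\label{eq:TN2}
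P(x,y)P(x',y')\ge P(x,y')P(x',y),\qquad x<x',\quad y<y'.
\end{equation}
Besides \eqref{eq:PBF}, this class contains all lazy birth and death chains, the walks $X_{t+1}=\min\{\max\{X_t+\xi_t,0\},N\}$ with log-concave steps, and the Wright--Fisher chains $P(x,y)=\binom Ny g(x)^y(1-g(x))^{N-y}$ with $g$ nondecreasing.

In \cite{Hahn}, Branquinho, D\'iaz, Foulqui\'e-Moreno and Ma\~nas computed bidiagonal factorizations for the multiple Hahn recurrence matrix and its descendants, and found four families for which the factors are positive. Their motivation was to obtain chains of the form \eqref{eq:PBF}, and so to carry the theory of Karlin and McGregor beyond birth and death. In \cite{Finite,Manas}, spectral representations, stationary laws and return laws of such chains were derived. Here we ask how these chains converge to equilibrium. In particular, we ask when they have \emph{cutoff}, meaning that the distance to equilibrium falls from almost $1$ to almost $0$ in a time negligible compared with the mixing time.

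Peres observed that cutoff requires the product of the spectral gap and the mixing time to diverge, and proposed that this condition should also be sufficient in natural classes of chains. Examples of Aldous and Pak show that it is not sufficient in general; see \cite[Chapter 18]{LP}. For birth and death chains, the criterion was proved in \cite{DSC} for separation and in \cite{DLP} for total variation. In \cite{CSC}, the cutoff time and window of these chains were expressed through hitting times of the median. In \cite{BHP}, the total variation criterion was extended to trees, and to reversible chains on an interval with bounded jumps and nearest-neighbor probabilities bounded below. All these results use reversibility.

Without reversibility, criteria for separation cutoff were found in \cite{MZZ,CP1,CP2} for skip-free chains with monotone time reversal and for certain chains similar to birth and death chains; see also \cite{Fill}. The general criteria of \cite{Salez,PS} use stronger conditions than that of Peres, involving curvature or a nonequilibrium Poincar\'e constant. We know of no earlier proof of Peres' criterion in total variation for the chains \eqref{eq:PBF}, even for $p=2$, $q=1$.

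In this paper, we prove the criterion for all $\TN_2$ chains, in both distances and with universal constants (Theorem \ref{teo:cutoff}). It follows from a description of the total variation distance from each initial state, which includes a Gaussian approximation (Theorem \ref{teo:main}). For banded $\TN$ chains, the criterion becomes a condition on the eigenvalues, that is, on the zeros of the multiple orthogonal polynomials (Theorem \ref{teo:band}). We then settle the question for the four positive families of \cite{Hahn}.

The plan of comparing mixing with a hitting time comes from \cite{DLP}. There it rests on $L^2$ contraction, and on the independence of the passage times between consecutive levels. Neither is available here. We replace the first by a concavity argument, and the second by a negative correlation between passage times, which appears when the chain is started from a quasi-stationary law.

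\section{Cutoff for totally nonnegative chains of order two}

Throughout, $P$ is an irreducible stochastic $\TN_2$ matrix on $\{0,\dots,N\}$ with $N\ge1$, $(X_t)$ is the chain, and $\pi$ is its stationary law. Let $\lambda$ be the largest modulus of an eigenvalue other than $1$. We will see that $\lambda<1$. The relaxation time is
\[
r\coloneqq\frac1{1-\lambda}\ge1 .
\]
With $\|\mu-\nu\|\coloneqq\max_A|\mu(A)-\nu(A)|$ and $k_t(x,y)\coloneqq P^t(x,y)/\pi(y)$, the total variation and separation distances are
\begin{align*}
d_x(t)&\coloneqq\|P^t(x,\cdot)-\pi\|,& d(t)&\coloneqq\max_xd_x(t),\\
\sep_x(t)&\coloneqq1-\min_yk_t(x,y),& \sep(t)&\coloneqq\max_x\sep_x(t).
\end{align*}
They are nonincreasing in $t$, and $d_x\le\sep_x$. For $\varepsilon\in(0,1)$, let $t_x(\varepsilon)$, $\tmix(\varepsilon)$ and $\tsep(\varepsilon)$ be the first times at which $d_x$, $d$ and $\sep$ are at most $\varepsilon$. A sequence of chains has total variation cutoff if $\tmix(\varepsilon)/\tmix(1/4)\to1$ for every $\varepsilon\in(0,1)$. Separation cutoff and cutoff from $x$ are defined in the same way with $\tsep$ and $t_x$.

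Fix a median $M$, so that $\pi[0,M]\ge\frac12$ and $\pi[M,N]\ge\frac12$. For the chain started at $x$, put
\[
H_x\coloneqq\begin{cases}\min\{t\ge0:X_t\ge M\},&x\le M,\\ \min\{t\ge0:X_t\le M\},&x\ge M,\end{cases}
\qquad m_x\coloneqq\EE H_x,\qquad \sigma_x\coloneqq\sd H_x,
\]
where $\sd$ is the standard deviation. The time reversal $P^*(x,y)=\pi(y)P(y,x)/\pi(x)$ is also $\TN_2$, with the same $\pi$ and $r$. A star marks the quantities attached to it. We write $\Phi$ for the standard normal distribution function. In this section $C$ denotes absolute constants, and $C_\varepsilon$ constants that depend only on $\varepsilon$.

\begin{teo}[Convergence from every state]\label{teo:main}
For every state $x$ the following hold.
\begin{enumerate}[\rm(i)]
\item For all integers $t,s\ge0$,
\[
\PP(H_x>t+s)-e^{-s/2r}\le d_x(t)\le\PP(H_x>t-s)+3e^{-s/2r}.
\]
\item $|t_x(\varepsilon)-m_x|\le C_\varepsilon(\sigma_x+r)$, and $\sigma_x\le2\sqrt{r\,m_x}+6r$.
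\item If $\sigma_x>0$, then
\[
\sup_{t\ge0}\Big|d_x(t)-\Phi\Big(\frac{m_x-t}{\sigma_x}\Big)\Big|\le C\Big(\frac r{\sigma_x}\Big)^{1/4}.
\]
\end{enumerate}
\end{teo}

Thus a sequence of chains has cutoff from $x$ as soon as $r=o(m_x)$. If $\sigma_x=O(r)$, the window is $O(r)$. If $\sigma_x/r\to\infty$, the window is $\sigma_x$ and the profile is Gaussian.

\begin{teo}[Peres' criterion]\label{teo:cutoff}
Put $m_{\mathrm{mix}}\coloneqq\max\{m_0,m_N\}$ and $m_{\mathrm{sep}}\coloneqq\max\{m_0+m_N^*,\,m_N+m_0^*\}$. For $\bullet\in\{\mathrm{mix},\mathrm{sep}\}$,
\begin{equation}\label{eq:window}
|t_\bullet(\varepsilon)-m_\bullet|\le C_\varepsilon\big(\sqrt{r\,m_\bullet}+r\big).
\end{equation}
A sequence of irreducible $\TN_2$ chains with $t_\bullet(1/4)\to\infty$ has cutoff in the corresponding distance if and only if
\[
(1-\lambda)\,t_\bullet(1/4)\longrightarrow\infty .
\]
\end{teo}

We first develop the tools for the proofs. The reflection $x\mapsto N-x$ preserves \eqref{eq:TN2}, so each statement below has a mirror image, which we use freely.

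\subsection{The likelihood ratio order}

For nonnegative row vectors, write $\mu\preceq\nu$ if the matrix with rows $\mu,\nu$ is $\TN_2$, that is, if $\mu(x)\nu(y)\ge\mu(y)\nu(x)$ for $x<y$. We write $\lst$ for the usual stochastic order, $\delta_x$ for the unit mass at $x$, and $J_a$ for the diagonal projection onto $\{0,\dots,a\}$. The next facts are classical; see \cite{Karlin}.

\begin{lem}\label{lem:order}
Let $\mu\preceq\nu$. Then $\mu A\preceq\nu A$ for every $\TN_2$ matrix $A$, and $\mu J_a\preceq\nu$. If $\mu$ and $\nu$ are probability vectors, then $\mu\lst\nu$ and
\[
\|\mu-\nu\|=\max_y\big(\mu[0,y]-\nu[0,y]\big).
\]
\end{lem}

\begin{proof}
The first claim is the Cauchy--Binet formula, and the second is immediate from the definition. If $\mu(x)<\nu(x)$, then $\mu(y)\le\nu(y)$ for all $y>x$. So $\mu-\nu$ changes sign at most once, from $+$ to $-$, which gives the remaining claims.
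\end{proof}

In particular, the rows of $P$ increase stochastically. Two copies of the chain with stochastically ordered initial laws can therefore be coupled so that they stay ordered. Hence the exit time
\[
\tau_b\coloneqq\min\{t\ge0:X_t>b\}
\]
decreases stochastically when the initial law increases. Also $P(0,0)=\max_xP(x,0)>0$, so $P$ is aperiodic and $\lambda<1$.

The matrix $Q_a\coloneqq PJ_a$ is $\TN_2$. The vectors $\delta_0Q_a^t$ have mass at least $P(0,0)^t$. They satisfy $\delta_0Q_a^t\preceq\delta_0Q_a^{t+1}$, because $\delta_0\preceq\nu$ for every $\nu$. After normalization they increase stochastically, so they converge to a probability vector $\nu_a$ on $\{0,\dots,a\}$, with
\[
\nu_aQ_a=\rho_a\nu_a,\qquad P(0,0)\le\rho_a\le1 .
\]
This is a quasi-stationary law: $\PP_{\nu_a}(\tau_a>t)=\rho_a^t$. We have $\nu_0=\delta_0$ and $\nu_N=\pi$. If $a\le b$ and $\mu\preceq\nu_b$, then $\mu Q_a=\mu Q_bJ_a\preceq\nu_b$ by Lemma \ref{lem:order}. Iterating from $\mu=\delta_0$ gives
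\begin{equation}\label{eq:qsd}
\nu_a\preceq\nu_b,\qquad a\le b.
\end{equation}
Taking $b=N$ and multiplying by $J_a$, we also get $\nu_a\lst\pi(\,\cdot\mid[0,a])$.

\subsection{Spectral bounds without reversibility}

Put $u_y\coloneqq\pi[0,y]$, with $u_{-1}=0$. For a probability vector $\mu$, let $F_\mu$ be the piecewise linear function on $[0,1]$ with nodes
\[
F_\mu(u_y)=\mu[0,y]-u_y,\qquad -1\le y\le N .
\]
Its slopes are $\mu(y)/\pi(y)-1$. So if $\mu\preceq\pi$, then $F_\mu$ is concave and nonnegative, with maximum $\|\mu-\pi\|$. Concave curves of this kind were used by Lov\'asz and Simonovits \cite{LS} to bound mixing by conductance. We use them to compare with $\lambda$. Note that every concave $g\ge0$ on $[0,1]$ satisfies
\begin{equation}\label{eq:concave}
\max g\le\frac{g(u)}{\min\{u,1-u\}},\qquad 0<u<1 .
\end{equation}

\begin{lem}\label{lem:spectral}
Let $\pi^-\coloneqq\pi(\,\cdot\mid[0,M])$ and $\pi^+\coloneqq\pi(\,\cdot\mid[M,N])$. Then:
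\begin{enumerate}[\rm(a)]
\item $\|\pi^\pm P^t-\pi\|\le\lambda^t$ for all $t\ge0$.
\item $1-\rho_a\ge(1-u_a)(1-\lambda)$ for $a<N$. In particular, $\rho_a\le1-\frac1{2r}$ for $a<M$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that if $\mu\preceq\pi$, $\mu\ne\pi$, $t\ge1$ and $\theta\ge0$, then
\begin{equation}\label{eq:compare}
F_{\mu P^t}\ge\theta F_\mu\quad\Longrightarrow\quad\theta\le\lambda^t .
\end{equation}
Consider the cone of row vectors with total sum zero and nonnegative partial sums. Since $P(x,[0,y])$ is nonincreasing in $x$, summation by parts shows that $P$ preserves this cone. The hypothesis says that $(\mu-\pi)P^t-\theta(\mu-\pi)$ lies in the cone. Hence $F_{\mu P^{jt}}\ge\theta^jF_\mu$ for all $j$. As $\limsup_n\|\mu P^n-\pi\|^{1/n}\le\lambda$, the claim follows. Observe also that $\mu P^t\preceq\pi$, so that $F_{\mu P^t}$ is concave.

(a) By reflection, it suffices to treat $\mu=\pi^-$. We may assume $t\ge1$ and $u\coloneqq u_M<1$. The function $F_\mu$ is linear on $[0,u]$ and on $[u,1]$, with $F_\mu(u)=1-u$. By concavity, $F_{\mu P^t}\ge\theta F_\mu$ with $\theta=F_{\mu P^t}(u)/(1-u)$. Since $u\ge\frac12$, \eqref{eq:concave} and \eqref{eq:compare} give $\max F_{\mu P^t}\le\theta\le\lambda^t$.

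(b) Put $\mu=\nu_a$, $u=u_a$ and $\theta=(\rho_a-u)/(1-u)\le1$. We must prove $\theta\le\lambda$, and may assume $\theta>0$. For $y\le a$ we have $\mu P[0,y]=\rho_a\mu[0,y]$. Moreover $\mu[0,y]\ge u_y/u$, because $\mu\lst\pi(\,\cdot\mid[0,a])$. Thus
\[
F_{\mu P}(u_y)-\theta F_\mu(u_y)=(1-\theta)\big(u\,\mu[0,y]-u_y\big)\ge0 .
\]
On $[u,1]$, the function $\theta F_\mu$ is linear and agrees at both ends with the concave function $F_{\mu P}$. So $F_{\mu P}\ge\theta F_\mu$ everywhere, and \eqref{eq:compare} applies.
\end{proof}

For reversible chains, (b) is a known variational inequality; compare \cite{AB}.

\subsection{Passage times from quasi-stationary laws}

For $a\le b<M$, let $Y_{a,b}$ have the law of $\tau_b$ under $\PP_{\nu_a}$. Write $G_b$ for the geometric variable $Y_{b,b}$. Let $R_b\coloneqq P(I-J_b)$, which is $\TN_2$, and let $\omega_b$ be the normalization of $\nu_bR_b$. Under $\PP_{\nu_b}$, the exit point $X_{\tau_b}$ has law $\omega_b$ and is independent of $\tau_b$.

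\begin{lem}\label{lem:passage}
Let $a\le b<M$.
\begin{enumerate}[\rm(a)]
\item Under $\PP_{\nu_a}$, the law of $X_{\tau_b}$ given $\tau_b=t$ is stochastically nondecreasing in $t$, and is dominated by $\omega_b$.
\item $Y_{a,b}$ has a log-concave law, and $\EE|Y_{a,b}-\EE Y_{a,b}|^3\le C(1+\sd Y_{a,b})^3$.
\item $\Var Y_{a,b}\le4r\,\EE Y_{a,b}$.
\item $\EE G_b\le2r$ and $\EE G_b^2\le8r^2$. If $a<b$, then $\sd Y_{a,b}\le\sd Y_{a,b-1}+3r$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu_t=\nu_aQ_b^t$. Since $\mu_1J_a=\rho_a\mu_0$, we have $\mu_0\preceq\mu_1$, and $\mu_1\ge\rho_a\mu_0$ entrywise. Multiplying these relations and \eqref{eq:qsd} by $Q_b^t$, we get
\begin{equation}\label{eq:mut}
\mu_t\preceq\mu_{t+1},\qquad \mu_{t+1}\ge\rho_a\mu_t,\qquad\mu_t\preceq\nu_b .
\end{equation}
Now $\PP_{\nu_a}(\tau_b=t,\,X_{\tau_b}=\cdot\,)=\mu_{t-1}R_b$. By the middle relation, $p_t\coloneqq\PP_{\nu_a}(\tau_b=t)$ is positive exactly on a half-line. The other two relations, multiplied by $R_b$, give (a).

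(b) Let $v$ be the column indicator vector of $\{b+1,\dots,N\}$, and let $w=Pv$. The two-column matrix $[\,J_bw\ \ v\,]$ is $\TN_2$. Hence
\[
\begin{bmatrix}\mu_{t-1}\\ \mu_t\end{bmatrix}P\,\begin{bmatrix}J_bw&v\end{bmatrix}
=\begin{bmatrix}p_{t+1}&p_t\\ p_{t+2}&p_{t+1}\end{bmatrix}
\]
has a nonnegative determinant, and $(p_t)$ is log-concave. Then both tail functions of $Y=Y_{a,b}$ are log-concave. By Chebyshev's inequality, each of them falls from at least $\frac34$ to at most $\frac14$ within distance $2+2\sd Y$ of the mean. Log-concavity forces exponential decay on that scale, which gives the moment bound.

(c) and (d). Since $\nu_b\preceq\delta_b$, we have $\nu_b\preceq\delta_bQ_b^t$. So for the chain started at $b$, the law of $X_t$ given $\tau_b>t$ dominates $\nu_b$. Therefore
\[
\PP(\tau_b>t+s)\le\rho_b^s\,\PP(\tau_b>t)
\]
under $\PP_b$, and the same holds under $\PP_{\nu_b}$. By Lemma \ref{lem:spectral}(b), in both cases
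\begin{equation}\label{eq:onelevel}
\EE\tau_b\le2r,\qquad \EE\tau_b^2\le2\sum_{t,s\ge0}\PP(\tau_b>t+s)\le4r\,\EE\tau_b\le8r^2 .
\end{equation}
This proves the claims on $G_b$, and (c) for $b=a$.

For $b>a$, work under $\PP_{\nu_a}$ and put $\eta=\tau_b-\tau_{b-1}$. Then $\eta=0$ unless $X_{\tau_{b-1}}=b$, and in that case $\eta$ is a fresh copy of $\tau_b$ under $\PP_b$. So $\EE\eta^2\le4r\,\EE\eta\le8r^2$, which completes (d). Moreover,
\[
\EE[\eta\mid\tau_{b-1}=t]=\PP(X_{\tau_{b-1}}=b\mid\tau_{b-1}=t)\;\EE_b\tau_b .
\]
By (a) this is nonincreasing in $t$, since $b$ is the lowest possible exit point. Thus $\operatorname{Cov}(\tau_{b-1},\eta)\le0$, and $\Var\tau_b\le\Var\tau_{b-1}+4r\,\EE\eta$. Induction on $b$ proves (c).
\end{proof}

For a chain started at $0$, log-concavity of passage times goes back to \cite{Karlin64,ASS}.

Let $W(U,V)$ be the quadratic Wasserstein distance between the laws of two real random variables. It is the minimum of $\|U-V\|_2$ over all couplings, and it equals the $L^2$ distance between the quantile functions. It bounds the differences of the means and of the standard deviations. It does not increase when the same independent variable is added to $U$ and $V$.

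\begin{lem}\label{lem:additive}
For $a\le b\le c<M$ and $x<M$, with independent summands,
\[
W(Y_{a,c},\,Y_{a,b}+Y_{b,c})\le3r,\qquad W(H_x,\,Y_{x,M-1})\le3r,\qquad \EE Y_{x,M-1}\le m_x+2r .
\]
\end{lem}

\begin{proof}
If $U\lst V\lst U+G$, then the quantile function of $V$ lies between the other two. So $W(V,U)$ and $W(V,U+G)$ are both at most $W(U,U+G)\le\|G\|_2$. Recall that $\|G_b\|_2\le3r$.

Let $V$ have the law of $\tau_c$ under $\PP_{\omega_b}$, so that $Y_{b,c}$ is distributed as the independent sum $G_b+V$. Under $\PP_{\nu_a}$ and given $\tau_b$, the law of $X_{\tau_b}$ lies stochastically between $\nu_b$ and $\omega_b$, by Lemma \ref{lem:passage}(a). The conditional law of $\tau_c-\tau_b$ thus lies between those of $V$ and $V+G_b$. Hence, with independent summands,
\[
Y_{a,b}+V\lst Y_{a,c}\lst Y_{a,b}+V+G_b ,
\]
which proves the first bound. Similarly, $\nu_x\lst\delta_x$ and $X_{\tau_x}>x$ give $H_x\lst Y_{x,M-1}\lst H_x+G_x$. This proves the other two.
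\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By reflection we may assume $x\le M$. Put $c=M-1$.

(i) The lower bound is trivial for $x=M$. For $x<M$, the event $H_x>t+s$ forces $X_t,\dots,X_{t+s}\le c$. Since $\nu_c\lst\pi$,
\[
\PP(H_x>t+s)\le d_x(t)+\PP_\pi(\tau_c>s)\le d_x(t)+\rho_c^s\le d_x(t)+e^{-s/2r}.
\]
The upper bound is trivial for $t<s$, so let $t\ge s$. If $z\ge M$ and $n\ge s$, then $\pi^-\lst\delta_z$ and Lemma \ref{lem:spectral}(a) give $P^n(z,[0,y])\le u_y+\lambda^s$. By the strong Markov property,
\[
P^t(x,[0,y])\le\PP(H_x>t-s)+u_y+\lambda^s .
\]
On the other hand, $\pi^+P^t[0,y]\ge u_y-\lambda^s$. Since $\delta_x\preceq\pi^+$, Lemma \ref{lem:order} yields
\[
\|\delta_xP^t-\pi^+P^t\|\le\PP(H_x>t-s)+2\lambda^s .
\]
It remains to add $\|\pi^+P^t-\pi\|\le\lambda^s$ and to use $\lambda^s\le e^{-s/r}$.

(ii) The first inequality follows from (i) and Chebyshev's inequality, with $s$ a large multiple of $r$. The second is trivial for $x=M$. For $x<M$, Lemmas \ref{lem:additive} and \ref{lem:passage}(c) give
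\[
\sigma_x\le\sd Y_{x,c}+3r\le2\sqrt{r(m_x+2r)}+3r\le2\sqrt{r\,m_x}+6r .
\]

(iii) Put $\sigma=\sigma_x$, $\kappa=r/\sigma$ and $h=\sigma\kappa^{1/4}$. We may assume that $\kappa$ is smaller than any given absolute constant. Then $h>3r$. Also $x<c$, since $\sigma_c\le3r$ by \eqref{eq:onelevel}.

We cut $[x,c]$ into blocks. Let $a_0=x$. While $a_{j-1}<c$, let $a_j$ be the smallest $b\in(a_{j-1},c]$ with $\sd Y_{a_{j-1},b}\ge h$, or $a_j=c$ if there is no such $b$. The construction stops at some $a_k=c$. Let $Z_1,\dots,Z_k$ be independent, with $Z_j$ distributed as $Y_{a_{j-1},a_j}$. By Lemma \ref{lem:passage}(d), $\sd Z_j\le2h$ for all $j$. By construction, $\sd Z_j\ge h$ for $j<k$. Repeated use of Lemma \ref{lem:additive} gives
\begin{equation}\label{eq:blocks}
W(H_x,\,Z_1+\dots+Z_j+Y_{a_j,c})\le3r(j+1),\qquad 0\le j<k .
\end{equation}
Comparing standard deviations, we get $\kappa^{1/4}\sqrt j\le1+3\kappa(j+1)$ for every $j<k$. For small $\kappa$ this fails at $j=\lceil4\kappa^{-1/2}\rceil$. Therefore $k\le5\kappa^{-1/2}$. By \eqref{eq:blocks} with $j=k-1$, the sum $Z=Z_1+\dots+Z_k$ satisfies
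\[
W(H_x,Z)\le15\,\sigma\kappa^{1/2}.
\]
So the mean and standard deviation of $Z$ are within $15\sigma\kappa^{1/2}$ of $m_x$ and $\sigma$. In an optimal coupling, $\PP(|H_x-Z|>\sigma\kappa^{1/4})\le C\kappa^{1/2}$.

By Lemma \ref{lem:passage}(b) and the Berry--Esseen theorem, the distribution function of the standardized $Z$ is uniformly within $Ckh^3/\sigma^3\le C\kappa^{1/4}$ of $\Phi$. Altogether,
\[
\sup_{t\in\mathbb R}\big|\PP(H_x>t)-\Phi\big((m_x-t)/\sigma\big)\big|\le C\kappa^{1/4}.
\]
Now apply (i) with $s=\lceil\sqrt{r\sigma}\,\rceil$. Both $s/\sigma$ and $e^{-s/2r}$ are at most $C\kappa^{1/2}$, and (iii) follows.
\end{proof}

For separation we need an analogue of (i).

\begin{pro}\label{pro:sep}
We have $\max\{\sep_0,\sep_N\}\le\sep\le\sep_0+\sep_N$. If $H_0$ and $H_N^*$ are independent, then for all integers $t,s\ge0$,
\[
\PP(H_0+H_N^*>t+2s)-2e^{-s/2r}\le\sep_0(t)\le\PP(H_0+H_N^*>t-s)+2e^{-s/2r}.
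\]
\end{pro}

\begin{proof}
Since $\delta_0P^t\preceq\pi\preceq\delta_NP^t$, we have $\sep_0(t)=1-A$ and $\sep_N(t)=1-B$, where $A=k_t(0,N)$ and $B=k_t(N,0)$. For the first claim it suffices to show $k_t(x,y)\ge AB$, and we may assume $AB>0$. The $\TN_2$ property of $P^t$ gives
\[
P^t(x,z)\le\frac{k_t(x,y)}{k_t(0,y)}P^t(0,z)\quad(z\le y),\qquad
P^t(x,z)\le\frac{k_t(x,y)}{k_t(N,y)}P^t(N,z)\quad(z>y).
\]
Summing over $z$, and using $k_t(0,\cdot)\ge A$ and $k_t(N,\cdot)\ge B$, we obtain
\[
1\le k_t(x,y)\Big(\frac{1-A(1-u_y)}A+\frac{1-Bu_y}B\Big)=k_t(x,y)\,\frac{A+B-AB}{AB}\le\frac{k_t(x,y)}{AB}.
\]

For the second claim, set $k_n=0$ for $n<0$. The function $k_n(\cdot,N)$ is nondecreasing. For $n\ge0$ it is the density of $\mu_n\coloneqq\delta_N(P^*)^n$ with respect to $\pi$. By the strong Markov property,
\begin{equation}\label{eq:split}
k_t(0,N)=\EE_0\,k_{t-H_0}(X_{H_0},N).
\end{equation}
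At time $H_N^*$, the reversed chain is at a point $z$ with $\delta_z\lst\pi^+$. Lemma \ref{lem:spectral}(a) for $P^*$ then gives
\[
k_n(M,N)\ge\frac{\mu_n[0,M]}{u_M}\ge\PP(H_N^*\le n-s)\,\frac{u_M-\lambda^s}{u_M}\ge\PP(H_N^*\le n-s)-2\lambda^s .
\]
The resulting bound on $k_n(M,N)$ is trivially true for $n<0$ as well. Inserting it in \eqref{eq:split} proves the upper bound on $\sep_0$.

If $M=0$, then $H_0=0$ and $\sep_0=\sep^*_N\ge d_N^*$, so the lower bound follows from Theorem \ref{teo:main}(i). Otherwise put $c=M-1$ and
\[
f(n)=\sum_z\omega_c(z)k_n(z,N),\qquad g(n)=\sum_z\nu_c(z)k_n(z,N)=\EE f(n-G_c).
\]
For $n\ge0$, the function $-F_{\mu_n}$ is concave and nonnegative, with maximum $d_N^*(n)$. We use in turn $\nu_c\lst\pi(\,\cdot\mid[0,c])$, inequality \eqref{eq:concave} at $u_c\le\frac12$, and Theorem \ref{teo:main}(i):
\[
g(n)\le\frac{\mu_n[0,c]}{u_c}\le1-d_N^*(n)\le\PP(H_N^*\le n+s)+e^{-s/2r}.
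\]
Again the resulting bound also holds for $n<0$. By \eqref{eq:split} and Lemma \ref{lem:passage}(a) with $a=0$, we have $k_t(0,N)\le\EE f(t-H_0)$. Since $k_t(0,N)$ is nondecreasing in $t$ and at most $1$,
\[
k_t(0,N)-\rho_c^s\le\EE\,k_{t+s-G_c}(0,N)\le\EE\,g(t+s-H_0)\le\PP(H_0+H_N^*\le t+2s)+e^{-s/2r}.
\]
This is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cutoff}]
We have $\tmix(\varepsilon)=\max_xt_x(\varepsilon)$, and $\max_xm_x=m_{\mathrm{mix}}$ by monotonicity. So \eqref{eq:window} for total variation follows from Theorem \ref{teo:main}(ii). For separation, it follows from Proposition \ref{pro:sep} and its mirror image, by Chebyshev's inequality and the bound on $\sigma_x$ for $P$ and $P^*$.

If $r=o(t_\bullet(1/4))$, then \eqref{eq:window} gives first $r=o(m_\bullet)$, and then $t_\bullet(\varepsilon)\sim m_\bullet$ for every $\varepsilon$. So there is cutoff.

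The converse is standard \cite{LP}. An eigenfunction with eigenvalue of modulus $\lambda$ has $\pi$-mean zero. Evaluating it where its modulus is largest gives $\lambda^t\le2d(t)\le2\sep(t)$. Hence $t_\bullet(\varepsilon)\ge(r-1)\log\frac1{2\varepsilon}$ for $\varepsilon<\frac12$. If there is cutoff, then $\limsup r/t_\bullet(1/4)\le1/\log\frac1{2\varepsilon}$, and we let $\varepsilon\to0$.
\end{proof}

\begin{rem}
The hypothesis \eqref{eq:TN2} cannot be weakened to stochastic monotonicity, even for reversible chains. Let $P$ be a lazy nearest-neighbor walk with constant drift. It has bounded $r$, mixing time of order $N$ and window of order $\sqrt N$ \cite[Chapter 18]{LP}, so the order of \eqref{eq:window} is attained. Following Pak, let $P'=(1-\frac1N)P+\frac1N\Pi$, where every row of $\Pi$ equals $\pi$. Then $P'$ is reversible and stochastically monotone, with bounded relaxation time. Its distance to equilibrium is $(1-\frac1N)^td(t)$, so it mixes in time of order $N$ without cutoff.
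\end{rem}

\section{Spectral criterion for totally nonnegative chains}

Now let $P$ be $\TN$, as in \eqref{eq:PBF}. Its eigenvalues are then real:
\[
1>\lambda_1\ge\dots\ge\lambda_N\ge0 .
\]
The function $1-\sep_0(t)$ is the distribution function of a random variable $S_0$, the fastest strong stationary time from $0$ \cite{DF}. Define $S_N$ in the same way.

\begin{teo}\label{teo:law}
Let $P$ be irreducible, stochastic and $\TN$. Then $\sep=\max\{\sep_0,\sep_N\}$, and there are $\theta_1,\dots,\theta_N\in[0,1]$ such that
\begin{equation}\label{eq:law}
\EE z^{S_0}=\prod_{k=1}^N(1-\theta_k+\theta_kz)\,\frac{1-\lambda_k}{1-\lambda_kz}.
\end{equation}
For $1\le n\le N$, the time $\tau_{n-1}$ under $\PP_0$ has a law of the same form, with $n$ factors and with the eigenvalues of the leading $n\times n$ submatrix of $P$. If $P$ has at most $q$ superdiagonals, then in each case at least a fraction $1/q$ of the $\theta_k$ equal $1$.
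\end{teo}

So these times are sums of independent geometric and Bernoulli variables. For birth and death chains this is due to Karlin and McGregor \cite{KM} and to Diaconis and Fill \cite{DF}. For $q=1$, see Fill \cite{Fill}. In that case all $\theta_k$ equal $1$, so that $S_N\lst S_0$ and $\sep=\sep_0$.

\begin{teo}\label{teo:band}
Fix $\ell\ge1$. Consider a sequence of irreducible stochastic $\TN$ matrices with $N\to\infty$ and $P(x,y)=0$ for $|x-y|>\ell$. Then total variation cutoff and separation cutoff are both equivalent to
\[
\sum_{k=1}^N\frac{1-\lambda_1}{1-\lambda_k}\longrightarrow\infty .
\]
\end{teo}

We use four classical results. The first three can be found in \cite{Pinkus}, and the last in \cite[Chapter 8]{Karlin}.
\begin{enumerate}[(T1)]
\item (Whitney) Every $\TN$ matrix is a limit of matrices whose minors are all positive.
\item (Gantmacher--Krein) A nonsingular irreducible $\TN$ matrix has simple positive eigenvalues. An eigenvector for the $j$-th largest one has exactly $j-1$ sign changes, and nonzero first and last entries.
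\item (Variation diminishing) If $A$ is $\TN$, then $Av$ has no more sign changes than $v$, zeros being discarded. If the two numbers are equal and $Av\ne0$, then the first nonzero entries of $v$ and $Av$ have the same sign.
\item (Aissen--Schoenberg--Whitney, Edrei) If $c_0>0$ and the upper triangular Toeplitz matrix $(c_{j-i})_{i,j\ge0}$ is $\TN$, then $\sum_jc_jz^j=c_0e^{\gamma z}\prod_i(1+\xi_iz)/\prod_i(1-\zeta_iz)$, with nonnegative summable parameters.
\end{enumerate}

The P\'olya frequency property behind the next lemma is in the spirit of \cite{Karlin64,ASS}.

\begin{lem}\label{lem:corner}
Let $A$ be a $\TN$ matrix indexed by $\{0,\dots,n\}$, with $n\ge1$. Then
\[
p_A(z)\coloneqq\det(I-zA)\sum_{t\ge0}A^t(0,n)z^t
\]
is a polynomial of degree at most $n$. Unless it vanishes identically, its zeros lie in $(-\infty,0]$.
\end{lem}

\begin{proof}
The function $p_A$ is a cofactor of $I-zA$, which gives the degree. By (T1) and Hurwitz's theorem, we may assume that all minors of $A$ are positive.

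Let $B$ be the $\TN$ matrix obtained from $A$ by repeating its first row and its last column. Given scalars $\xi_1,\dots,\xi_K$, put $v_0=0$, and define row vectors $v_j$ and scalars $o_j$ by $(v_j,o_j)=(\xi_j,v_{j-1})B$. Explicitly,
\[
v_j=(\xi_j\delta_0+v_{j-1})A,\qquad o_j=v_j(n)=\sum_{i\le j}\xi_i\,A^{j-i+1}(0,n).
\]
The linear map $(\xi_K,\dots,\xi_1,v_0)\mapsto(v_K,o_K,\dots,o_1)$ is given by the product of the $\TN$ matrices $I_{K-j}\oplus B\oplus I_{j-1}$, $j=1,\dots,K$. Take the submatrix that links the $\xi_i$ to the $o_j$, and reverse the order of both its rows and its columns. This shows that the Toeplitz matrix of $c_j=A^{j+1}(0,n)$ is $\TN$.

By (T4), the rational function $\sum_tA^t(0,n)z^t$ has only nonpositive zeros. By (T2) for $A$ and $A^\top$, it has a pole at each zero of $\det(I-zA)$, and these zeros are simple. So it has the same zeros as $p_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:law}]
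For $\gamma>0$ we have $k_t(x,\cdot)-\gamma=(P^*)^tv$, where $v=\mathbf 1_{\{x\}}/\pi(x)-\gamma$. The vector $v$ has at most two sign changes, and if it has two, its pattern is $-,+,-$. By (T3), $k_t(x,\cdot)-\gamma$ cannot be positive at both ends and negative in between. So the minimum of $k_t(x,\cdot)$ is attained at $0$ or at $N$. Since $k_t(x,0)\ge k_t(N,0)$ and $k_t(x,N)\ge k_t(0,N)$, the first claim follows.

Next,
\[
\EE z^{S_0}=(1-z)\sum_{t\ge0}k_t(0,N)z^t=\frac{p_P(z)}{\pi(N)\prod_{k=1}^N(1-\lambda_kz)}.
\]
Lemma \ref{lem:corner} and the value $1$ at $z=1$ give \eqref{eq:law}. If there are at most $q$ superdiagonals, then $p_P$ vanishes at $0$ to order at least $N/q$, which gives the claim on the $\theta_k$.

For $\tau_{n-1}$, keep the first $n$ rows of $P$, add the columns $n,\dots,N$ into one, and append the row $(0,\dots,0,1)$. The resulting matrix $A$ is $\TN$, and $A^t(0,n)=\PP_0(\tau_{n-1}\le t)$. The same argument applies to $A$.
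\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:band}]
Write $\tmix$ and $\tsep$ for the values at $\varepsilon=\frac14$. If $2\ell t<N$, then $P^t(0,\cdot)$ and $P^t(N,\cdot)$ have disjoint supports. So $\tsep\ge\tmix\ge N/2\ell\to\infty$. Put $K=\sum_k(1-\lambda_k)^{-1}\ge r$. By Theorem \ref{teo:cutoff}, it is enough to show that $\tmix+r$, $\tsep+r$ and $K$ are comparable, with constants that depend only on $\ell$.

By Theorem \ref{teo:law} and its mirror image, $\EE S_0$ and $\EE S_N$ lie in $[K/\ell,K]$, and $\Var S_0\le r\,\EE S_0$. Markov's inequality gives $\tsep\le5K$. Chebyshev's inequality gives
\[
\tsep\ge\EE S_0-\sqrt{2r\,\EE S_0}\ge\frac K{2\ell}-r .
\]
The leading principal submatrices of $P$ and $P^*$ have the same eigenvalues. So Theorem \ref{teo:law} also gives $m_0^*\le\ell m_0$ and, by reflection, $m_N^*\le\ell m_N$. Hence $m_{\mathrm{sep}}\le(1+\ell)m_{\mathrm{mix}}$, and \eqref{eq:window} yields $\tsep\le C\ell\,(\tmix+r)$.
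\end{proof}

\section{Cutoff for the Hahn chain and its descendants in the multiple Askey scheme}

Let $B^{(n)}$ be the monic type II polynomials on the step-line for two weights. They satisfy
\[
xB^{(n)}=B^{(n+1)}+b_nB^{(n)}+c_nB^{(n-1)}+d_nB^{(n-2)} .
\]
Let $T_n$ be the $n\times n$ truncation of the recurrence matrix, whose characteristic polynomial is $B^{(n)}$. We fix $\alpha_1,\alpha_2,\beta>-1$ in the semi-band $-1<\alpha_1-\alpha_2<0$. For the Meixner family of the second kind, we take $\beta_i=\alpha_i+1$ and $0<c<1$.

For the four families below, it is proved in \cite{Hahn} that $T_n=L_1L_2U$ with positive bidiagonal factors. The one exception is the full Hahn matrix $T_{N+1}$, for which the last diagonal entry of $U$ is zero. In all cases $T_n$ is irreducible and $\TN$. Let $x_0>x_1\ge\dots\ge x_{n-1}$ be the zeros of $B^{(n)}$. As in \cite{Finite}, the associated chain is
\[
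P=x_0^{-1}D^{-1}T_nD,\qquad D=\diag\big(B^{(0)}(x_0),\dots,B^{(n-1)}(x_0)\big).
\]
By Theorem \ref{teo:band}, these chains have cutoff as $n\to\infty$, in either distance, exactly when
\begin{equation}\label{eq:zeros}
\Sigma_n\coloneqq\sum_{k=1}^{n-1}\frac{x_0-x_1}{x_0-x_k}\longrightarrow\infty .
\end{equation}
The same criterion holds for any fixed number of weights, whenever the recurrence matrix has a PBF.

\subsection{Jacobi--Pi\~neiro}

Let $\mathcal J_n$ be the monic polynomials for the weights $x^{\alpha_i}(1-x)^\beta$ on $[0,1]$. Their zeros lie in $(0,1)$.

\begin{pro}[Jacobi--Pi\~neiro chain]\label{pro:JP}
The sequence $\Sigma_n$ is bounded. So no subsequence of these chains has cutoff, in either distance.
\end{pro}

\begin{proof}
Put $\gamma_{2i-1}=\alpha_1+i$ and $\gamma_{2i}=\alpha_2+i$. The Rodrigues formula \cite{VAC} says that $(1-x)^\beta\mathcal J_n(x)$ is proportional to $\prod_{j=1}^n(x\partial_x+\gamma_j)\,(1-x)^{n+\beta}$. With $y=1-x$, we have $(x\partial_x+\gamma)y^s=(s+\gamma)y^s-sy^{s-1}$. Applying the factors in order gives
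\[
\frac{\mathcal J_n(1-y)}{\mathcal J_n(1)}=\sum_{k=0}^n\frac{(-y)^k}{(\beta+1)_k}E_{n,k},\qquad
E_{n,k}=\sum_{1\le j_1<\dots<j_k\le n}\ \prod_{l=1}^k(n+\beta+\gamma_{j_l}-j_l+l).
\]
For fixed $k$, each factor is $n-j_l/2+O(1)$, so $E_{n,k}\sim(3n^2/4)^k/k!$. Also $|E_{n,k}|\le(Cn^2)^k/k!$ for all $n$ and $k$, where $C$ now depends on the parameters. Therefore, locally uniformly in $z\in\mathbb C$,
\begin{equation}\label{eq:MH}
\frac{\mathcal J_n(1-z/n^2)}{\mathcal J_n(1)}\longrightarrow{}_0F_1\big(;\beta+1;-\tfrac34z\big).
\end{equation}
The limit is a rescaled Bessel function, which has infinitely many zeros. Hurwitz's theorem gives $1-x_1=O(n^{-2})$, and so
\[
\Sigma_n\le\sum_{k\ge1}\frac{1-x_1}{1-x_k}\le(1-x_1)\frac{\mathcal J_n'(1)}{\mathcal J_n(1)}=O(1).\qedhere
\]
\end{proof}

\subsection{Multiple Hahn}

The weights are proportional to $\binom Nx\Gamma(x+\alpha_i+1)\Gamma(N-x+\beta+1)$ on $\{0,\dots,N\}$. We take the chain of the full matrix $T_{N+1}$.

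\begin{pro}[Multiple Hahn chain]
As $N\to\infty$, the chain has cutoff at time $N\log N$ in both distances. Moreover, $\sep(t)$ is exactly the probability that $t$ uniform draws from $N$ coupons miss at least one coupon.
\end{pro}

\begin{proof}
Write $\mathcal J_n(u)=\sum_lp_{n,l}u^l$, and let $x^{\underline l}$ be the falling factorial. We first recall why
\begin{equation}\label{eq:Hahn}
B^{(n)}(x)=\sum_{l=0}^np_{n,l}\,(N-l)^{\underline{n-l}}\,x^{\underline l}.
\end{equation}
The right-hand side is monic of degree $n$, and with this definition
\begin{equation}\label{eq:Bern}
\sum_{x=0}^NB^{(n)}(x)\binom Nxu^x(1-u)^{N-x}=N^{\underline n}\,\mathcal J_n(u).
\end{equation}
Integrating \eqref{eq:Bern} against $u^{\alpha_i+j}(1-u)^\beta$ turns the orthogonality relations of $\mathcal J_n$ into those of the Hahn polynomial against $(x+\alpha_i+1)_j$. This proves \eqref{eq:Hahn} for $n\le N$.

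Both \eqref{eq:Hahn} and the recurrence coefficients are polynomials in $N$. So the recurrence relation persists for $n=N$, with $B^{(N+1)}(x)=x^{\underline{N+1}}$. Thus $P$ has the eigenvalues $\lambda_k=1-k/N$, with eigenfunctions $f_k(n)=B^{(n)}(N-k)/B^{(n)}(N)$. The sum in \eqref{eq:zeros} equals $\sum_{k=1}^N1/k$, so there is cutoff. Theorem \ref{teo:law} with $q=1$ gives the coupon collector law. In particular, $d(t)\le\sep(t)\le N(1-1/N)^t$.

It remains to bound $\tmix$ from below. We use the first two moments of an eigenfunction, as in \cite{Wilson}. Differentiating \eqref{eq:Bern} at $u=1$ gives
\[
\varphi(n)\coloneqq\frac{\mathcal J_n'(1)}{\mathcal J_n(1)}=N\big(1-f_1(n)\big),\qquad
\psi(n)\coloneqq\frac{\mathcal J_n''(1)}{\mathcal J_n(1)}=N(N-1)\big(1-2f_1(n)+f_2(n)\big).
\]
These functions are nonnegative and do not depend on $N$. By \eqref{eq:MH}, $\varphi(n)\asymp n^2$ and $\psi(n)\asymp n^4$ as $n\to\infty$. Hence $\varphi^2\le C(1+\psi)$, $f_1(N)=O(N)$ and $f_2(N)=O(N^2)$.

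Fix $\eta\in(0,1)$ and let $t=\lfloor(1-\eta)N\log N\rfloor$. Then $\lambda_1^t\sim N^{\eta-1}$ and $\lambda_2^t\le\lambda_1^{2t}$. For the chain started at $N$,
\[
\EE\varphi(X_t)=N+(\varphi(N)-N)\lambda_1^t\asymp N^{1+\eta},\qquad \EE\varphi(X_t)^2=O(N^{2+2\eta}).
\]
By the Paley--Zygmund inequality, there is a constant $a>0$ with $\PP(\varphi(X_t)\ge aN^{1+\eta})\ge a$ for large $N$. Under $\pi$ the same event has probability $O(N^{-\eta})$, because $\varphi$ has mean $N$. So $\tmix(a/2)>t$ for large $N$. Since there is cutoff and $\eta$ is arbitrary, both mixing times are asymptotic to $N\log N$.
\end{proof}

\subsection{Multiple Laguerre of the first kind and multiple Meixner of the second kind}

As recalled in \cite{Hahn}, the Laguerre coefficients are
\begin{align*}
b_{2m}&=3m+1+\alpha_1,& b_{2m+1}&=3m+2+\alpha_2,\\
c_{2m}&=m(3m+\alpha_1+\alpha_2),& c_{2m+1}&=3m^2+m(\alpha_1+\alpha_2+3)+\alpha_1+1,\\
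d_{2m}&=m(m+\alpha_1)(m+\alpha_1-\alpha_2),& d_{2m+1}&=m(m+\alpha_2)(m+\alpha_2-\alpha_1).
\end{align*}
In terms of these, the Meixner coefficients are $j+\frac c{1-c}b_j$, $\frac c{(1-c)^2}c_j$ and $\frac{c^2}{(1-c)^3}d_j$.

\begin{pro}[Multiple Laguerre and Meixner chains]
For both families, the chains have cutoff in both distances as $n\to\infty$.
\end{pro}

\begin{proof}
In both families, the entries of the recurrence matrix satisfy $b_{j+2}\ge b_j+2$, $c_{j+2}\ge c_j$ and $d_{j+2}\ge d_j$. Also $b_j/j$, $c_j/j^2$ and $d_j/j^3$ have positive limits. After conjugation by $\diag(1,n,\dots,n^{n-1})$, all entries of $T_n$ are $O(n)$, so $x_0=O(n)$. Since $\Sigma_n\ge(n-1)(x_0-x_1)/x_0$, it suffices to prove that $x_0-x_1\to\infty$.

Let $\varrho[i,j]$ be the Perron root of the principal submatrix with indices $i,\dots,j$. Fix an even $L\ge2$. By (T2), an eigenvector $v$ for $x_1$ has one sign change. So either its positive or its negative part, say $v'$, is supported in one of the intervals $[0,n-L-1]$ and $[n-L,n-1]$. Since $T_nv'\ge x_1v'$, we get
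\[
x_1\le\max\big\{\varrho[0,n-L-1],\ \varrho[n-L,n-1]\big\}.
\]
The inequalities between the entries give $x_0\ge\varrho[L,n-1]\ge\varrho[0,n-L-1]+L$.

By the same conjugation, $\varrho[n-L,n-1]/n$ tends to the Perron root of the $L\times L$ section of a fixed nonnegative Toeplitz matrix. These sections are irreducible, so their Perron roots increase strictly with the size. Therefore
\[
x_0-\varrho[n-L,n-1]\ge\varrho[n-L-1,n-1]-\varrho[n-L,n-1]\longrightarrow\infty .
\]
Hence $\liminf(x_0-x_1)\ge L$ for every even $L$.
\end{proof}

\section*{Conclusions and outlook}

The cutoff criterion for birth and death chains needs neither reversibility nor nearest-neighbor jumps. Nonnegativity of the $2\times2$ minors is enough, and it also gives the cutoff time and the Gaussian profile. A PBF supplies this hypothesis, and it reduces the question of cutoff to the condition \eqref{eq:zeros} on the zeros of the multiple orthogonal polynomials.

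Two questions are left open. The first is to classify the total variation profiles that occur when $\sigma_x$ is of the order of $r$ or smaller, where Theorem \ref{teo:main} gives only a bound on the window. The second is whether the criterion extends to log-supermodular kernels on distributive lattices. Our arguments use the total order of the state space in an essential way.

\end{document}
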